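\documentclass[a4paper,11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\camo}{\mathcal{C}_n}
\newcommand{\holo}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cU}{\mathcal{U}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\gl}{GL}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\title[Carleman Approximation on Calogero--Moser Spaces]{A Short Proof of Hamiltonian Carleman Approximation for Calogero--Moser Spaces}
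\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, elementary proof of Huang's theorem that Hamiltonian diffeomorphisms of the real Calogero--Moser space $\camo^\RR$ are limits, in the fine Whitney topology, of holomorphic symplectic automorphisms of $\camo$ leaving $\camo^\RR$ invariant. One Poisson bracket identity involving the center of mass replaces the symplectic density theorem. The automorphism is the product of two infinite compositions, built alternately on the two sides of a smooth remainder.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

This note is about approximating smooth symmetries of the real Calogero--Moser phase space by holomorphic symmetries of the complex one, with an error that decays at infinity as fast as we please.

Fix $n \ge 1$. On the vector space $\cM = \mathrm{M}_n(\CC)^2 \oplus \CC^n \oplus (\CC^n)^*$, the symplectic form $\omega = \tr(dX \wedge dY + dv \wedge dw)$ is invariant under the action
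\[
 g \cdot (X,Y,v,w) = (gXg^{-1}, gYg^{-1}, gv, wg^{-1})
\]
of $\gl_n(\CC)$, with moment map $\mu = [X,Y] + vw$.

\begin{definition}
The complex and the real \emph{Calogero--Moser spaces} are the symplectic reductions
\begin{align*}
 \camo &= \{\mu = iI_n\}/\gl_n(\CC), \\
 \camo^\RR &= \{\mu = iI_n,\ X = X^*,\ Y = Y^*,\ w = iv^*\}/\mathrm{U}(n).
\end{align*}
The reduced forms are denoted by $\omega$ and $\omega_\RR$.
\end{definition}

The real space goes back to Kazhdan, Kostant and Sternberg \cite{KKS}. The complex one is due to Wilson \cite{Wil}, who showed that the action on $\{\mu = iI_n\}$ is free and that $\camo$ is a smooth irreducible affine variety of dimension $2n$. We regard $\camo^\RR$ as a submanifold of $\camo$; see Lemma \ref{lem:coordinates}.

Write $\|\Phi - \varphi\|_{C^k(p)}$ for the distance between the $k$-jets at $p$ of two self-maps of $\camo^\RR$, in any fixed metric inducing the topology of the jet manifold. We prove the following.

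\begin{theorem} \label{thm:main}
Let $\varphi$ be a symplectic diffeomorphism of $\camo^\RR$, let $k \ge 0$ be an integer, and let $\epsilon \colon \camo^\RR \to (0,\infty)$ be continuous. Then $\camo$ has a holomorphic symplectic automorphism $\Phi$ with $\Phi(\camo^\RR) = \camo^\RR$ and
\[
 \|\Phi - \varphi\|_{C^k(p)} < \epsilon(p) \qquad \text{for all } p \in \camo^\RR.
\]
\end{theorem}

This is the main result of Huang \cite[Theorems 1.4 and 6.1]{Hua}, called \emph{Hamiltonian $C^k$-Carleman approximation}. There $\varphi$ is assumed to be Hamiltonian, or isotopic to the identity, which is automatic by Remark \ref{rem:hamiltonian}.

\smallskip

The subject starts with Carleman's theorem \cite{Car} on approximation by entire functions along the real line. Kutzschebauch and Wold \cite{KW} obtained a version for automorphisms of $\CC^n$, and Deng and Wold \cite{DW} a Hamiltonian version for coadjoint orbits, whose scheme \cite{Hua} follows. Recently Deng, Huang, Kutzschebauch and Wold \cite[Theorem 3.9]{DHKW} extended this scheme to Stein manifolds with a real form of the Hamiltonian density property. Huang and Kutzschebauch \cite{HK} applied it to cotangent bundles.

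The proofs of Theorem \ref{thm:main} provided by \cite{Hua} and \cite{DHKW} have three parts. We simplify each of them.

The first part is the density theorem of Andrist and Huang, proved in \cite{AH25} and again in \cite{AH26} by multiple inductions over products of traces. We use instead the single identity \eqref{eq:product}, which turns Poisson brackets into products. The splitting off of the center of mass, and products of complete Hamiltonians from two factors, already appear in \cite{AH26}, where the density property is first established for each factor. Our point is that no density theorem is needed for the traceless factor. The identity is a Hamiltonian analogue of the one behind the compatible pairs of Kaliman and Kutzschebauch \cite{KK}.

The second part is a local approximation theorem. It rests on a polynomial convexity theorem of Chirka and Smirnov and on parametric Mergelyan and Oka--Weil theorems. We only convolve with a Gaussian, as Whitney did in \cite{Whi}. We also cut off the Hamiltonian \emph{before} splitting its flow into complete flows. The remainder is then exactly the identity on a prescribed compact set and needs no correction.

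The third part is an induction based on the push-out method \cite{For}. As in the earlier proofs, we apply the local theorem twice in each step. However, we put the two automorphisms on opposite sides of the remainder. The induction then involves no cutoff functions and no case distinctions.

Apart from the construction of the two spaces, the proof of Theorem \ref{thm:main} uses only textbook facts on flows and symplectic reduction.

\smallskip

Section \ref{sec:prelim} collects what we need about flows. Section \ref{sec:real} embeds $\camo^\RR$ in Euclidean space by trace functions, and Section \ref{sec:density} shows that polynomials in these functions are limits of sums of complete Hamiltonians. The local theorem is proved in Section \ref{sec:local} and Theorem \ref{thm:main} in Section \ref{sec:global}. The Appendix, which the main proof does not use, extends the result to two further real forms.

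\section{Preliminaries} \label{sec:prelim}

Convergence in $C^\infty$ means uniform convergence of all derivatives on compact sets, and boundedness in $C^\infty$ is understood in the same local sense. Time runs through $[0,1]$. We often write composition of maps as a product.

\subsection{Hamiltonian isotopies}
A smooth time-dependent function $H_t$ on a real symplectic manifold $N$ \emph{generates} the isotopy $\psi_t$ if its Hamiltonian flow $\psi_t$ consists of diffeomorphisms of $N$. The map $\psi_1$ is then a \emph{Hamiltonian diffeomorphism}. No condition on supports is imposed. If $F$ and $H$ generate $\theta_t$ and $\psi_t$, the chain rule shows that
\begin{equation} \label{eq:quotient}
 (H_t - F_t) \circ \theta_t \quad \text{generates} \quad \theta_t^{-1} \psi_t .
\end{equation}

Suppose that $H$ generates $\psi_t$, and that $H'_t = H_t$ outside a compact set $S$ for all $t$. Then $H'$ also generates an isotopy, namely $\psi_t$ composed with the flow of the compactly supported Hamiltonian $(H'_t - H_t) \circ \psi_t$. This isotopy agrees with $\psi_t$ outside the compact set $\bigcup_t \psi_t^{-1}(S)$.

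\subsection{Stable sets of diffeomorphisms}
Call a set $\cU$ of diffeomorphisms of $N$ \emph{stable} if it has the following property: whenever diffeomorphisms $\psi_\nu$ converge in $C^\infty$ to some $\psi \in \cU$ and agree with $\psi$ outside a fixed compact set, we have $\psi_\nu \in \cU$ for large $\nu$. This kind of convergence is preserved by inversion and by composition with fixed diffeomorphisms $\alpha, \beta$. So if $\cU$ is stable, then $\cU^{-1}$ and $\alpha\, \cU \beta$ are stable.

\subsection{Averaging}
The next lemma is the classical averaging principle, compare \cite[Chapter 8]{AS}. It covers in particular the case where $V^\nu_t \to V_t$ in $C^\infty$, uniformly in $t$.

\begin{lemma} \label{lem:averaging}
Let $V_t$ and $V_t^\nu$, $\nu \ge 1$, be smooth time-dependent vector fields on a manifold. Assume that, uniformly in $t$, the sequence $V^\nu_t$ is bounded in $C^\infty$ and
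\[
 R^\nu_t = \int_0^t (V^\nu_s - V_s)\, ds \longrightarrow 0 \quad \text{in } C^\infty .
\]
If the flow of $V$ is defined on a compact set $C$ up to time $1$, then so is the flow of $V^\nu$ for large $\nu$. It converges to the flow of $V$ with all spatial derivatives, uniformly on $[0,1] \times C$.
\end{lemma}

\begin{proof}
Embed the manifold properly in some $\RR^m$. Extend the fields by a tubular retraction, and multiply them by a cutoff function equal to $1$ near the $V$-trajectories starting in $C$. This reduces the lemma to fields on $\RR^m$ supported in a fixed compact set. Put $\delta_\nu = \sup_t \|R^\nu_t\|_{C^1}$. A trajectory $u$ of $V^\nu$ satisfies
\[
 \frac{d}{dt} \bigl( u - R^\nu_t(u) \bigr) = V_t(u) - DR^\nu_t(u)\, V^\nu_t(u),
\]
so $u(t) = u(0) + \int_0^t V_s(u(s))\, ds + O(\delta_\nu)$. By Gronwall's inequality, $u$ stays within $O(\delta_\nu)$ of the $V$-trajectory with the same initial point. This proves uniform convergence.

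The differential of the flow of $V^\nu$ is the flow of the field $(u,u') \mapsto (V_t^\nu(u), DV_t^\nu(u)u')$. These fields again satisfy the hypotheses, so the derivatives converge by induction on their order.
\end{proof}

\section{The real Calogero--Moser space} \label{sec:real}

From now on $M = \camo$ and $N = \camo^\RR$. Put $q = 2n+1$ and define a holomorphic map $\rho \colon M \to \CC^q$ by
\[
 \rho = \bigl( \tr X, \dots, \tr X^n,\ \tr Y, \tr XY, \dots, \tr X^{n-1}Y,\ \tr (X^2 + Y^2) \bigr).
\]

\begin{lemma} \label{lem:coordinates}
The natural map $N \to M$ is a proper embedding which pulls $\omega$ back to $\omega_\RR$, and $\rho$ embeds $N$ properly in $\RR^q$. Moreover, $N$ is symplectomorphic to the standard $\RR^{2n}$.
\end{lemma}

\begin{proof}
We use the normal form of \cite{KKS}. Conjugate $X$ by a unitary matrix to a diagonal matrix with nonincreasing entries $x_j$. The diagonal part of the equation $[X,Y] + ivv^* = iI_n$ says that $|v_j| = 1$, so a diagonal unitary matrix makes all $v_j$ equal to $1$. The off-diagonal part then reads $(x_j - x_l) Y_{jl} = -i$. Thus every point of $N$ has a unique representative
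\begin{equation} \label{eq:normal}
 X = \diag(x_j), \quad Y_{jj} = y_j, \quad Y_{jl} = \frac{-i}{x_j - x_l} \ \ (j \ne l), \quad v_j = 1, \quad w_j = i,
\end{equation}
with $x \in D = \{x_1 > \dots > x_n\}$ and $y \in \RR^n$. In these global coordinates $\omega_\RR$ and the pullback of $\omega$ both equal $\sum dx_j \wedge dy_j$. Hence $N \cong T^*D \cong T^*\RR^n$.

On $N$ we have $\tr X^m = \sum x_j^m$ and $\tr X^{m-1}Y = \sum x_j^{m-1} y_j$. By Newton's identities and the Vandermonde determinant, these functions for $1 \le m \le n$ form an injective immersion $N \to \RR^{2n}$. The last component of $\rho$,
\[
 \sum_j (x_j^2 + y_j^2) + \sum_{j \ne l} (x_j - x_l)^{-2},
\]
is proper on $D \times \RR^n$. So the composition $N \to M \to \CC^q$ is a proper embedding with real values, and therefore $N \to M$ is a proper embedding too.
\end{proof}

\begin{remark} \label{rem:hamiltonian}
Every symplectic diffeomorphism $\varphi$ of $N \cong \RR^{2n}$ is Hamiltonian. Indeed, the smooth family of symplectic diffeomorphisms $z \mapsto t\varphi(0) + (\varphi(tz) - \varphi(0))/t$ joins $\varphi$ to an element of the connected group $\mathrm{Sp}(2n,\RR)$, and all symplectic isotopies of $\RR^{2n}$ are Hamiltonian.
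\end{remark}

Call $f \in \holo(M)$ \emph{real} if $f(N) \subset \RR$. The Hamiltonian vector field of a real function is tangent to $N$, and along $N$ it equals the Hamiltonian field $V$ of $f|_N$. To see this, note that $\omega$ is real and nondegenerate on $T_pN$. This forces $T_pN \cap iT_pN = 0$, so $T_pM = T_pN \oplus iT_pN$. The equation $df = \omega(V, \cdot)$ therefore extends from $T_pN$ to $T_pM$ by complex linearity.

Call $f$ \emph{complete} if its Hamiltonian flow on $M$ exists for all real times. Let $G$ be the group of holomorphic symplectic automorphisms of $M$ that map $N$ onto itself. Since $N$ is closed, the flow of a complete real function lies in $G$.

\section{Density of complete Hamiltonians} \label{sec:density}

Let $E$ be the closure in $\holo(M)$ of the real linear span of the complete real functions. It is closed under the Poisson bracket, by a standard argument also used in \cite{DHKW}. Namely, let $f, g$ be complete and real, and let $\theta_t$ be the flow of $g$. Then $f \circ \theta_t$ is complete and real, so
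\[
 \{f,g\} = \lim_{t \to 0} \frac{f \circ \theta_t - f}{t} \in E .
\]
Bilinearity and continuity of the bracket give $\{E,E\} \subset E$.

Let $\cA$ be the unital real algebra generated by the functions $\tr (aX + bY)^j$ with $a, b \in \RR$ and $j \ge 1$. (Powers are taken before the trace.) It contains the components of $\rho$, since $j \tr X^{j-1}Y$ is the coefficient of $b$ in $\tr(X + bY)^j$.

\begin{proposition} \label{prop:density}
$\cA \subset E$.
\end{proposition}

\begin{proof}
Put $\xi = \tr X$ and $\eta = \tr Y$, so that $\{\xi, \eta\} = n$. Consider the real vector space
\[
 W = \bigl\{ f \in \holo(M) : \{f, \xi\} = \{f, \eta\} = 0 \text{ and } Pf \in E \text{ for all } P \in \RR[\xi,\eta] \bigr\}.
\]
For $f, g \in W$ and $P \in \RR[\xi, \eta]$, the Leibniz rule gives
\begin{equation} \label{eq:product}
 \{Pf, \eta g\} - \{\eta P f, g\} = n\, \frac{\partial P}{\partial \xi}\, fg .
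\end{equation}
The left side lies in $E$, and $n\, \partial P / \partial \xi$ is an arbitrary real polynomial. Hence $W$ is closed under multiplication. The linear span of $\RR[\xi,\eta] \cdot W$ is therefore an algebra contained in $E$.

Let $X_0, Y_0$ be the traceless parts of $X, Y$. By the binomial formula it suffices to show that $f = \tr(aX_0 + bY_0)^j$ belongs to $W$ for all $a,b \in \RR$ and $j \ge 0$.

On the vector space $\cM$ the entries of $aX + bY$ Poisson commute with each other, hence so do the entries of $aX_0 + bY_0$. The latter also commute with $\xi$ and $\eta$, whose flows add scalar matrices to $Y$ and $X$. So $f$ commutes with $\xi$ and $\eta$, and for $c, d \in \RR$ and $m \ge 0$ the function
\[
 h = (c\xi + d\eta)^m f
\]
is a polynomial in pairwise commuting linear forms on $\cM$. Its Hamiltonian field $V_h$ preserves these forms and depends only on them. Its flow is thus $z \mapsto z + tV_h(z)$, which exists for all $t$. As $h$ is $\gl_n(\CC)$-invariant, this flow descends to the Hamiltonian flow of $h$ on $M$. Also, $h$ takes real values when $X$ and $Y$ are Hermitian. So $h$ is complete and real. The powers $(c\xi + d\eta)^m$ span $\RR[\xi,\eta]$, and we conclude that $f \in W$.
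\end{proof}

\section{Local approximation} \label{sec:local}

For $r \ge 0$ put
\[
 Z_r = \{p \in M : |\rho(p)| < r\}, \qquad Z_r^\RR = Z_r \cap N .
\]
Every compact subset of $M$ lies in some $Z_r$, and $Z_r^\RR$ is relatively compact in $N$.

Let $\cH_r$ be the set of time-one maps of isotopies of $N$ generated by Hamiltonians that vanish on $Z_{3r}^\RR$ at all times. These maps fix $Z_{3r}^\RR$ pointwise, and $\cH_r^{-1} = \cH_r$ by \eqref{eq:quotient}. Since $Z_0$ is empty, $\cH_0$ consists of all Hamiltonian diffeomorphisms.

\subsection*{Approximating the Hamiltonian}
An \emph{elementary Hamiltonian} is a finite sum $F_t = \sum_l a_l(t) f_l$, where the $a_l \colon [0,1] \to \RR$ are smooth and the $f_l \in \holo(M)$ are complete and real.

\begin{lemma} \label{lem:gauss}
Let $H \colon [0,1] \times N \to \RR$ be smooth and vanish on $[0,1] \times Z_{3r}^\RR$. Then there is a sequence of elementary Hamiltonians which converges to $H_t$ in $C^\infty(N)$ and to $0$ in $\holo(Z_r)$, uniformly in $t$.
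\end{lemma}

\begin{proof}
Cutoff functions on $N$ and partitions of unity on $[0,1]$ exhibit $H$ as a limit of finite sums of terms $a(t) h$, where $h \in C_c^\infty(N)$ vanishes on $Z^\RR_{3r}$. It is enough to approximate one such $h$.

By Lemma \ref{lem:coordinates} we can write $h = g \circ \rho|_N$ with a real-valued $g \in C_c^\infty(\RR^q)$. After multiplying $g$ by a cutoff function, we have $g(u) = 0$ for $|u| < 2r$. The entire functions
\[
 g_\lambda(z) = \Bigl( \frac{\lambda}{\pi} \Bigr)^{q/2} \int_{\RR^q} g(u) \exp \Bigl( -\lambda \sum_j (z_j - u_j)^2 \Bigr) du
\]
are real on $\RR^q$ and tend to $g$ in $C^\infty(\RR^q)$ as $\lambda \to \infty$. For $z = x + iy$ with $|z| < r$, and for $|u| \ge 2r$, we have
\[
 \re \sum_j (z_j - u_j)^2 = |x - u|^2 - |y|^2 \ge (2r - |x|)^2 - (r^2 - |x|^2) \ge r^2 .
\]
Hence $g_\lambda \circ \rho$ tends to $0$ uniformly on $Z_r$, and to $h$ in $C^\infty(N)$.

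The Taylor polynomials of $g_\lambda$ at $0$ have real coefficients, so $g_\lambda \circ \rho \in E$ by Proposition \ref{prop:density}. It is thus a limit in $\holo(M)$, hence also in $C^\infty(N)$, of real linear combinations of complete real functions.
\end{proof}

\subsection*{Splitting off an automorphism}
Fix a complete Riemannian metric on $M$. The next theorem splits an automorphism off a small perturbation of $\psi$, leaving a remainder that is trivial on as large a compact set as we wish.

\begin{theorem} \label{thm:local}
Let $r, s \ge 0$, let $\psi \in \cH_r$, and let $\cU$ be a stable set containing $\psi$. Let $K \subset Z_r$ be compact and $\delta > 0$. Then there are $\Theta \in G$ and $\psi' \in \cH_s$ such that
\[
 \Theta \psi' \in \cU \qquad \text{and} \qquad \dist(\Theta^{\pm 1}(p), p) < \delta \quad \text{for all } p \in K .
\]
The same statement holds with $\psi' \Theta \in \cU$ in place of $\Theta \psi' \in \cU$.
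\end{theorem}

\begin{proof}
The second statement follows from the first, applied to $\psi^{-1}$ and $\cU^{-1}$.

For the first, let $H$ vanish on $Z_{3r}^\RR$ and generate $\psi_t$ with $\psi_1 = \psi$. Let $L$ be the closure of $Z_{3s}^\RR$. Choose $\chi \in C_c^\infty(N)$ equal to $1$ on an open set $\Omega \subset N$ containing the compact set $\bigcup_t \psi_t(L)$.

With an elementary Hamiltonian $F$ we associate two flows. One is its holomorphic flow $\Theta^F_t$ on $M$, which need not be defined everywhere. The other is the isotopy $\psi^F_t$ of $N$ generated by
\[
 H + \chi (F - H).
\]
This isotopy agrees with $\psi_t$ outside the compact set $\bigcup_t \psi_t^{-1}(\supp \chi)$, which does not depend on $F$. Consider the following conditions on $F$:
\begin{enumerate}
 \item[(a)] $\psi^F_1 \in \cU$;
 \item[(b)] $\psi^F_t(L) \subset \Omega$ for all $t$;
 \item[(c)] $\Theta^F_1$ and its inverse are defined on $K$ and move each point of $K$ by less than $\delta$.
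\end{enumerate}

\textbf{Step 1}: \emph{Some $F$ satisfies} (a)--(c). Take $F$ far along the sequence given by Lemma \ref{lem:gauss}. Lemma \ref{lem:averaging} on $N$ gives (b) and, since $\cU$ is stable, (a). The same lemma on $Z_r$ with $V = 0$, used forward and backward in time, gives (c).

\textbf{Step 2}: \emph{We may also assume that $\Theta^F_t \in G$ for all $t$.} Write $F_t = \sum_l a_l(t) f_l$. Choose smooth $1$-periodic functions $b_l \colon \RR \to \RR$ with mean value $1$ and pairwise disjoint supports, and put
\[
 F^\nu_t = \sum_l b_l(\nu t)\, a_l(t) f_l .
\]
The coefficients are bounded independently of $\nu$, and integration by parts gives
\[
 \int_0^t \bigl( b_l(\nu u) - 1 \bigr) a_l(u)\, du = O(1/\nu)
\]
uniformly in $t$. So Lemma \ref{lem:averaging} applies to the isotopies $\psi_t^{F^\nu}$ on $N$, and in both time directions to the flows $\Theta_t^{F^\nu}$ on $M$. It shows that $F^\nu$ inherits (a)--(c) from $F$ for large $\nu$.

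Now $[0,1]$ splits into finitely many intervals, on each of which $F^\nu_t$ is a time-dependent multiple of a single $f_l$. Its flow is therefore a finite composition of flows of complete real functions, and lies in $G$. We replace $F$ by $F^\nu$.

\textbf{Step 3}: \emph{The remainder lies in $\cH_s$.} For $p \in L$ the trajectory $\psi^F_t(p)$ stays in $\Omega$, where its Hamiltonian equals $F$. Hence $\Theta^F_t(p) = \psi^F_t(p) \in \Omega$. By \eqref{eq:quotient}, the isotopy $(\Theta^F_t)^{-1} \psi^F_t$ of $N$ is generated by
\[
 \bigl( (1 - \chi)(H_t - F_t) \bigr) \circ \Theta^F_t ,
\]
which vanishes on $L$. Put $\Theta = \Theta^F_1$ and $\psi' = \Theta^{-1} \psi^F_1$. Then $\psi' \in \cH_s$, and the remaining assertions are (a) and (c).
\end{proof}

\section{Global approximation} \label{sec:global}

In Theorem \ref{thm:local} the radius $s$ has to be chosen before $\Theta$ is known. This causes no difficulty if we split off automorphisms alternately to the left and to the right: while one side changes, we choose the radius to suit the other.

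\begin{proof}[Proof of Theorem \ref{thm:main}]
The set $\cU$ of diffeomorphisms $\psi$ of $N$ satisfying
\[
 \|\psi - \varphi\|_{C^k(p)} < \epsilon(p)/2 \qquad \text{for all } p \in N
\]
is stable. Choose compact sets $\emptyset = K_0 \subset K_1 \subset \cdots$ whose interiors cover $M$. We construct $A_j, B_j \in G$, numbers $r_j \ge 0$ and $\psi_j \in \cH_{r_j}$ such that
\begin{enumerate}
 \item[$(1_j)$] $A_j \psi_j B_j \in \cU$;
 \item[$(2_j)$] $K_j \cup A_j^{-1}(K_j) \subset Z_{r_j}$;
 \item[$(3_j)$] if $j \ge 1$, then on $K_{j-1}$ the maps $A_j^{\pm 1}$ and $B_j^{\pm 1}$ are within distance $2^{-j}$ of $A_{j-1}^{\pm 1}$ and $B_{j-1}^{\pm 1}$, respectively.
\end{enumerate}

\textbf{Induction base}: Take $A_0 = B_0 = \id$, $r_0 = 0$ and $\psi_0 = \varphi$, which lies in $\cH_0$ by Remark \ref{rem:hamiltonian}.

\textbf{Induction step}: Choose $s$ with $K_j \cup B_j(K_j) \subset Z_s$. Apply Theorem \ref{thm:local} to $\psi_j$, the stable set $A_j^{-1} \cU B_j^{-1}$ and the compact set $K_j \cup A_j^{-1}(K_j)$. We obtain $\Theta \in G$ and $\psi' \in \cH_s$ with
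\[
 A_{j+1} \psi' B_j \in \cU, \qquad \text{where } A_{j+1} = A_j \Theta .
\]
Next choose $r_{j+1}$ so that $(2_{j+1})$ holds. Apply the second statement of Theorem \ref{thm:local} to $\psi'$, the stable set $A_{j+1}^{-1} \cU B_j^{-1}$ and the compact set $K_j \cup B_j(K_j)$. We obtain $\Theta' \in G$ and $\psi_{j+1} \in \cH_{r_{j+1}}$ with
\[
 A_{j+1} \psi_{j+1} B_{j+1} \in \cU, \qquad \text{where } B_{j+1} = \Theta' B_j .
\]
This is $(1_{j+1})$. The four maps in $(3_{j+1})$ are $A_j \Theta$, $\Theta^{-1} A_j^{-1}$, $\Theta' B_j$ and $B_j^{-1} (\Theta')^{-1}$. So $(3_{j+1})$ holds if $\delta$ is small enough in both applications.

\textbf{Passage to the limit}: By $(3_j)$ the sequences $A_j^{\pm 1}$ and $B_j^{\pm 1}$ converge locally uniformly on $M$. Their limits are holomorphic, preserve $\omega$, and map the closed set $N$ into itself. The limits of $A_j$ and $A_j^{-1}$ are inverse to each other, and likewise for $B_j$. Thus $A = \lim A_j$ and $B = \lim B_j$ belong to $G$. Put $\Phi = AB$.

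Let $U \subset N$ be open and relatively compact. For large $j$ we have $B_j(U) \subset K_j \cap N$, and $\psi_j$ fixes this set pointwise by $(2_j)$. So $A_j \psi_j B_j = A_j B_j$ on $U$. The holomorphic maps $A_j B_j$ converge to $\Phi$ locally uniformly, hence in $C^\infty$. Now $(1_j)$ gives $\|\Phi - \varphi\|_{C^k(p)} \le \epsilon(p)/2 < \epsilon(p)$ for all $p \in U$, and $U$ was arbitrary.
\end{proof}

\appendix

\section{Two further real forms}

The map $\tau(X,Y,v,w) = (X^*, Y^*, iw^*, iv^*)$ induces an antiholomorphic involution of $\camo$ fixing $\camo^\RR$ pointwise. In \cite[Theorem 1.2]{Hua}, $\camo^\RR$ is identified with the whole fixed-point set. For $n \ge 2$ it is in fact only one connected component. Indeed, \eqref{eq:normal} defines a point of $\camo$ for all $x, y \in \CC^n$ with distinct $x_j$, and $\tau$ replaces $(x,y)$ by $(\bar x, \bar y)$. Take $y = 0$, $x_1 = i$, $x_2 = -i$ and the other $x_j$ real. Then $\tau$ merely permutes two basis vectors, so the point is fixed, although $X$ has nonreal eigenvalues.

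Huang's theorem can therefore also be read as a statement about the full fixed-point set. In addition, the appendix of \cite{Hua} treats the involution $\sigma$ of $\camo' = \{\mu = -I_n\}/\gl_n(\CC)$ given by entrywise conjugation. Our proof covers both cases.

\begin{theorem}
Let $(M,N)$ be $(\camo, \mathrm{Fix}\, \tau)$ or $(\camo', \mathrm{Fix}\, \sigma)$. Then the conclusion of Theorem \ref{thm:main}, with $(M,N)$ in place of $(\camo, \camo^\RR)$, holds for every Hamiltonian diffeomorphism $\varphi$ of $N$.
\end{theorem}

\begin{proof}
Both involutions pull back $\omega$ and the generators of $\cA$ to their complex conjugates. Hence $N$ is a closed submanifold of real dimension $2n$ on which $\omega$ is real and nondegenerate, and all functions in $\cA$ are real. Sections \ref{sec:density}--\ref{sec:global} then apply as soon as finitely many functions in $\cA$ form a map $\rho$ that embeds $N$ properly. Since $M$ is affine, it suffices to show that $\cA_\CC = \cA + i\cA$ is its entire coordinate ring.

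By the first fundamental theorem of invariant theory \cite{Pro}, this ring is generated by the functions $\tr S$ and $wSv$, where $S$ runs through the words in $X$ and $Y$, including the empty word. We show by induction on the length $j$ of $S$ that they lie in $\cA_\CC$. Write the moment map equation as $[X,Y] = cI_n - vw$. Exchanging two adjacent distinct letters of $S$ changes $\tr S$ and $wSv$, up to sign, by
\[
 c \tr S_1 S_2 - w S_2 S_1 v \qquad \text{and} \qquad c\, w S_1 S_2 v - (w S_1 v)(w S_2 v),
\]
where $S_1 S_2$ has length $j - 2$. These lie in $\cA_\CC$ by induction. We may thus replace $S$ by the average of its rearrangements, which is a linear combination of powers $T^j$ with $T = aX + bY$ and $a,b \in \RR$. Now $\tr T^j \in \cA$. Moreover $\tr(T^j [X,Y]) = 0$, so $wT^jv = c \tr T^j \in \cA_\CC$.
\end{proof}

\begin{remark}
Together with Proposition \ref{prop:density}, this argument shows that the complex span of the complete real functions is dense in $\holo(\camo)$. It does not give the finer result of \cite{AH25} that four explicit Hamiltonians generate the coordinate ring as a Lie algebra. That result is not needed for Theorem \ref{thm:main}.
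\end{remark}

\end{document}
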